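\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ep}{\epsilon}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\allowdisplaybreaks

\begin{document}

\title{The elephant random walk with arbitrary proportionally growing memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider an elephant random walk that remembers, at step $n$, an arbitrary set of at least $(c+o(1))n$ earlier steps, where $c>0$. Nothing is assumed about the position or the regularity of these sets. For every reinforcement parameter $p\in(0,1)$, we prove that the tail $\sigma$-field of the walk is generated by at most $4c^{-3/2}$ linear statistics of the steps. These statistics have a joint density, and the walk is asymptotically normal once their contribution has been subtracted. For $p\ge1/2$, the walk is diffusive exactly when $p<p_c=1/2+1/(2r)$, where $r$ is the spectral radius of the matrix of recall probabilities. One always has $1/2+\sqrt c/4\le p_c\le(3+\sqrt{1-c})/4$, and both bounds are attained. Thus memory of linear size forces a phase transition, whereas no lower bound of order $o(n)$ on its size does. In this sense we locate the breaking point sought by Gut and Stadtm\"uller.
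\end{abstract}

\section{Introduction and main results}

The elephant random walk (ERW) of Sch\"utz and Trimper \cite{ST} is a nearest-neighbour walk on $\mathbb Z$ whose steps are noisy copies of earlier steps. We use the following general form of it. Take $X_1$ uniform on $\{-1,1\}$ and independent random times $U_n\in\{1,\dots,n-1\}$, $n\ge2$. Using independent coin tosses, put
\begin{equation}\label{model}
X_n=\begin{cases}X_{U_n}&\text{with probability }p,\\-X_{U_n}&\text{with probability }1-p,\end{cases}
\qquad S_n=X_1+\dots+X_n .
\end{equation}
Throughout, $0<p<1$ and $a=2p-1$. The laws $\pi_{n,k}=\PP(U_n=k)$ form the \emph{memory rule}. In the main example, $U_n$ is uniform on a set $\mathfrak M_n\subset\{1,\dots,n-1\}$.

With full memory the walk is diffusive for $p<3/4$. For $p>3/4$, $S_n/n^{a}$ tends to a non-Gaussian limit \cite{BB,Be,CGS}. This limit has a density \cite{GLR}, and the fluctuations around it are Gaussian \cite{KT}. Hu and Xue recently found that the transition moves when only the recent past is remembered.

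\begin{thm}[\cite{HX}]\label{thHX}
Let $0<c<1$, and let $\mathfrak M_n$ consist of the last $\max\{\lfloor cn\rfloor,1\}$ steps. Put $p^*=(3+\sqrt{1-c})/4$. Then $S_n/\sqrt n$ is asymptotically normal for $p<p^*$, and so is $S_n/\sqrt{n\log n}$ for $p=p^*$. For $p>p^*$, there is $\rho\in(1/2,1)$ such that $S_n/n^\rho$ converges a.s. and in $L^2$.
\end{thm}

The transition disappears when the memory consists of a fixed number of initial or recent steps \cite{BGMPT,GS21}. Gut and Stadtm\"uller \cite{GS21,GS22} therefore asked how much memory it needs. Mulay, Sahasrabudhe and Thacker \cite{MST} describe this as an outstanding question, and study an analogue in which forgotten steps are replaced by independent ones. Other rigorous work treats rules of a prescribed shape, such as regularly varying recall weights \cite{La,MM}. The results of \cite{GS22,RTT} on remembering the first $m_n$ steps concern a triangular array and not the walk \eqref{model}; see \cite[Remark 1.1]{RTT}. For the walk itself with $m_n\sim cn$, characteristic equations and critical curves were derived non-rigorously in \cite{dS,Ke}.

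Our purpose is to remove all assumptions on the shape of the memory. We suppose only that, for some $c\in(0,1]$,
\begin{equation}\label{A}
\limsup_{n\to\infty}\ n\max_k\pi_{n,k}\le 1/c .
\end{equation}
For memory sets this says that $\liminf|\mathfrak M_n|/n\ge c$. We determine what information such a walk keeps forever, how it fluctuates, and where its phase transition lies.

Let $P=(\pi_{n,k})_{n,k\ge1}$, with first row zero. Under \eqref{A}, $P$ is a bounded operator on $\ell^2$. Put $\F_n=\sigma(X_1,\dots,X_n)$ and $\ep_n=X_n-\E(X_n\mid\F_{n-1})$, and define
\[
\K=\Big\{\phi\in\ell^2:\ \phi_k=a\sum_{n>k}\pi_{n,k}\phi_n\ \text{ for all }k\ge1\Big\},\qquad d=\dim\K .
\]
Fix an orthonormal basis $(\phi^i)$ of $\K$, and set
\[
W_i=\sum_{k\ge1}\phi^i_k\ep_k,\qquad W=(W_i),\qquad \T=\bigcap_{N\ge1}\sigma(S_n:n\ge N).
\]

\begin{thm}\label{th1}
Assume \eqref{A} and let $0<p<1$.
\begin{enumerate}
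\item[$(1)$] (Dimension) For every $\alpha\in(0,1)$, $d\le a^2c^{-1-\alpha}/(\alpha(1-\alpha))$. In particular, $d\le4a^2c^{-3/2}$.
\item[$(2)$] (Tail $\sigma$-field) Up to null sets, $\T=\sigma(W)$. Hence $\T$ is trivial if and only if $d=0$.
\item[$(3)$] (Limit law) If $d\ge1$, then $W$ has a density on $\mathbb R^d$, and $\xi\cdot W$ is non-Gaussian for every $\xi\ne0$.
\item[$(4)$] (Fluctuations) There are deterministic $\beta_n\in\mathbb R^d$ and $\sigma_n>0$, given in \eqref{betasigma}, such that $\liminf\sigma_n/\sqrt n>0$ and
\[
\Big(W,\ \frac{S_n-\beta_n\cdot W}{\sigma_n}\Big)\xrightarrow{\ d\ }(W,Z),
\]
where $Z$ is standard normal and independent of $W$. If $d=0$, then $\sigma_n^2\sim\Var(S_n)$.
\end{enumerate}
\end{thm}

\begin{rem}
With full memory, the equation defining $\K$ forces $\phi_k$ to be a multiple of $\Gamma(k)/\Gamma(k+a)$, the normalization of Bercu's martingale \cite{Be}. One gets $d=1$ for $p>3/4$ and $d=0$ otherwise. If the elephant remembers the steps whose index is congruent to $n$ modulo $j$, then $c=1/j$, and $d=j$ for $p>3/4$. So the exponent $1+\alpha$ in (1) cannot be replaced by a number below $1$.

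When $d=0$, part (2) says that no statistic of the distant future, linear or not, detects the initial steps. Together with (4), it also gives $\limsup S_n=\infty$ and $\liminf S_n=-\infty$ a.s. Part (2) is an analogue of the sharpness of the Kesten--Stigum bound for the Ising model on trees \cite{BRZ,EKPS}.
\end{rem}

The second result locates the transition. Let $r$ be the spectral radius of $P$ on $\ell^2$, and put
\[
p_c=\frac12+\frac1{2r}.
\]

\begin{thm}\label{th2}
Assume \eqref{A}. Then
\begin{equation}\label{pcbounds}
\frac12+\frac{\sqrt c}4\le p_c\le\frac{3+\sqrt{1-c}}4 .
\end{equation}
\begin{enumerate}
\item[$(1)$] If $1-p_c<p<p_c$, then $d=0$, $\Var(S_n)\asymp n$, and $S_n/\sqrt{\Var(S_n)}\xrightarrow{d}N(0,1)$.
\item[$(2)$] If $p\ge p_c$, then $\limsup\Var(S_n)/n=\infty$.
\item[$(3)$] If $p>(3+\sqrt{1-c})/4$, then $d\ge1$, and $\liminf\Var(S_n)/n^{2\rho}>0$ for some $\rho>1/2$. No subsequence of $S_n/\sqrt{\Var(S_n)}$ is asymptotically normal.
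\end{enumerate}
Conversely, if $1\le m_n\le n-1$ and $m_n=o(n)$, there are memory sets with $|\mathfrak M_n|\ge m_n$ for which $\Var(S_n)=O(n)$ for every $p\in(0,1)$.
\end{thm}

\begin{rem}
No amount of memory is necessary for a transition. Indeed, $\mathfrak M_n=\{\lfloor n/2\rfloor\}$ gives broadcasting on the binary tree, which has a transition at $2a^2=1$ \cite{EKPS}. We therefore read the question of Gut and Stadtm\"uller as asking which sizes \emph{force} a transition. If $m_n/n\to c\in[0,1]$, Theorem \ref{th2} shows that $|\mathfrak M_n|\ge m_n$ forces one if and only if $c>0$. It also shows that the critical point in Theorem \ref{thHX} is the largest possible for a given proportion $c$.

For a general rule, we claim the growth in (2) only along a subsequence. We make no claim about $\T$ when \eqref{A} fails.
\end{rem}

The quantities $r$, $d$ and $\sigma_n$ can be computed when the memory has a limiting shape. No rate of convergence is needed.

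\begin{thm}\label{th3}
Assume \eqref{A}. Suppose that $\int_0^1|n\pi_{n,\lfloor nv\rfloor}-g(v)|\,dv\to0$ for a probability density $g$ on $(0,1)$, where $\pi_{n,0}=0$. Put $M(z)=\int_0^1v^{z-1}g(v)\,dv$. Then $r=M(1/2)$. If $1-aM$ has no zero on the line $\Re z=1/2$, then $d$ is the number of its zeros in $\Re z>1/2$, counted with multiplicity, and
\begin{equation}\label{sigma}
\frac{\sigma_n^2}{n}\longrightarrow\frac1{2\pi}\int_{-\infty}^{\infty}\frac{dy}{(1/4+y^2)\,|1-aM(1/2+\mathbf iy)|^2}.
\end{equation}
\end{thm}

\begin{rem}\label{remrecent}
Remembering the first $cn$ steps gives $r=2/\sqrt c$, and remembering the last $cn$ steps gives $r=2/(1+\sqrt{1-c})$. Hence both bounds in \eqref{pcbounds} are attained. The lower one is the value predicted in \cite{dS}. In the model of Theorem \ref{thHX}, $\T$ is trivial for $p\le p^*$. For $p>p^*$, the limit of $S_n/n^\rho$ generates $\T$, has a density and is non-Gaussian. These facts are checked at the end of Section \ref{sect4}.
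\end{rem}

Under \eqref{A} alone there is no limiting delay equation as in \cite{HX}, and no finite-dimensional Markov description of the walk. The hardest point is to exclude nonlinear information from $\T$. We do this by steering one copy of the walk onto another at bounded entropy cost. Section \ref{sect2} sets up the martingale representation and explains the method. Section \ref{sect3} contains the lemmas, and the theorems are proved in Section \ref{sect4}.

We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the inner product and norm of $\ell^2$, and $P^*$ for the transpose of $P$. The $k$-th unit vector is $\ee_k$, and $\one_n=\ee_1+\dots+\ee_n$. For a sequence $y$, $y_{>N}$ is obtained by setting the first $N$ coordinates to zero, and $\ell^2_N=\{y_{>N}:y\in\ell^2\}$. Constants $C$ depend only on $p$ and the memory rule, unless stated otherwise. We use the Schur test in the following form. If a nonnegative kernel $A$ satisfies $Af\le C_1f$ and $A^*f\le C_2f$ for some positive $f$, then its $L^2$ operator norm is at most $\sqrt{C_1C_2}$.

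\section{Martingale approach and proof strategy}\label{sect2}

Regard $X=(X_n)$ and $\ep=(\ep_n)$ as column vectors. The matrix $P$ is strictly lower triangular, so it acts on arbitrary sequences. The matrices
\[
G=(I-aP)^{-1}=\sum_{j\ge0}(aP)^j,\qquad H=G-I=aPG
\]
are well defined, each entry being a finite sum. Put
\[
\mu_n=\E(X_n\mid\F_{n-1})=a(PX)_n,\qquad w_n=(w_{n,k})_{k\ge1}=G^*\one_n .
\]
Thus $w_{n,k}=\sum_{j\le n}G_{j,k}$, which vanishes for $k>n$. The next lemma is the representation of \cite[Lemma 2.1]{HX}, written for a general rule.

\begin{lemma}\label{lemrep}
For every memory rule,
\begin{equation}\label{rep}
S_n=\la w_n,\ep\ra,\qquad \mu=H\ep,\qquad (I-aP^*)w_n=\one_n .
\end{equation}
For $y\in\ell^2$, the series $\la y,\ep\ra$ converges a.s. and in $L^2$, and
\begin{equation}\label{mom}
(1-a^2)\|y\|^2\le\E\la y,\ep\ra^2\le\|y\|^2,\qquad \E e^{t\la y,\ep\ra}\le e^{t^2\|y\|^2/2}\quad(t\in\mathbb R).
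\end{equation}
\end{lemma}

\begin{proof}
We have $\ep=(I-aP)X$, so $X=G\ep$, and \eqref{rep} follows. The $\ep_k$ are martingale differences with conditional variances $1-\mu_k^2\in[1-a^2,1]$. This gives the convergence and the first estimate. Given $\F_{k-1}$, $\ep_k$ lies in an interval of length $2$. Hoeffding's lemma and Fatou's lemma give the second estimate.
\end{proof}

From now on we assume \eqref{A}, and put $B=\sup_{n,k}n\pi_{n,k}\in[1,\infty)$. By Hardy's inequality and a direct summation,
\begin{equation}\label{Pbound}
\|P\|\le2B,\qquad\|P\ee_k\|^2\le B^2/k .
\end{equation}
The vectors in Theorem \ref{th1}(4) come from the orthogonal decomposition of $w_n$ along $\K=\ker(I-aP^*)$:
\begin{equation}\label{betasigma}
\beta_{n,i}=\la w_n,\phi^i\ra,\qquad w_n^\perp=w_n-\sum_i\beta_{n,i}\phi^i,\qquad\sigma_n=\|w_n^\perp\| .
\end{equation}
We shall see that no single coordinate of $w_n^\perp$ matters, so that the martingale central limit theorem applies.

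The strategy for the tail $\sigma$-field is as follows. A history $x=(x_1,\dots,x_N)$ acts on the future only through the vector $F^N(x)\in\ell^2_N$ defined by
\[
F^N_n(x)=a\sum_{k\le N}\pi_{n,k}x_k,\qquad n>N .
\]
Suppose two histories give vectors whose difference is orthogonal to $\K$. If the steps were real-valued, this difference could be cancelled, up to a small error, by shifting finitely many future steps. Since the steps are $\pm1$, we can shift only their conditional means. Shifting the $n$-th mean by $\theta_n$ creates noise of variance at most $2|\theta_n|$. By \eqref{Pbound}, ignoring this noise afterwards costs relative entropy $O(|\theta_n|/n)$. We show that the required shifts decay like a power of $n$, so the total cost is bounded. A second use of this coupling translates $W$ by a prescribed vector and gives the density.

Couplings with a control of finite entropy are familiar in the ergodic theory of stochastic equations; see \cite{HMS}. The bound on $d$ uses a volume argument of the kind used for attractors \cite{Te}. Lemma \ref{lemDatko} combines a submultiplicative inequality, suggested by \cite[Lemma 3.1]{HX}, with an argument of Datko \cite{Da}. Theorem \ref{th3} rests on the classical index computation for Wiener--Hopf operators \cite{Kr}.

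\section{Preliminaries}\label{sect3}

For $0<b<c$, choose $n_b\ge2$ such that $\pi_{n,k}\le1/(bn)$ for all $n\ge n_b$ and all $k$.

\begin{lemma}\label{lembath}
If $n\ge n_b$ and $f:(0,\infty)\to[0,\infty)$ is non-increasing, then
\[
\frac1b\int_{1-b}^1f(nv)\,dv\le\sum_k\pi_{n,k}f(k)\le\frac1b\int_0^bf(nv)\,dv .
\]
\end{lemma}

\begin{proof}
Let $V$ be uniform on $(0,1)$ and independent of $U_n$. Both $(U_n\pm V)/n$ have densities on $(0,1)$ bounded by $1/b$. They therefore lie, in the stochastic order, between the uniform laws on $(0,b)$ and on $(1-b,1)$. Now use $f(U_n+V)\le f(U_n)\le f(U_n-V)$.
\end{proof}

\begin{lemma}\label{lemH}
There is $\delta\in(0,1/4)$ such that $\sum_kH_{n,k}^2\le Cn^{-2\delta}$ for all $n$. Consequently $\E\mu_n^2\le Cn^{-2\delta}$, and $|(Hy)_n|\le Cn^{-\delta}\|y\|$ for $y\in\ell^2$.
\end{lemma}

\begin{proof}
Choose $\delta\in(0,1/4)$ with $q=|a|(2B)^{4\delta}<1$, and put $f_n=n^{-2\delta}$. Since $\sum_k\pi_{n,k}(n/k)^{1/2}\le2B$, Jensen's inequality gives $\sum_k\pi_{n,k}(n/k)^{2\delta}\le(2B)^{4\delta}$. Hence $|a|Pf\le qf$ coordinatewise. Also $P\ee_k\le Bf$, so
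\[
|H_{n,k}|\le\sum_{j\ge0}\big((|a|P)^jP\ee_k\big)_n\le\frac{B}{1-q}\,n^{-2\delta}.
\]
The row sums of $P$ are at most $1$, so $\sum_k|H_{n,k}|\le1/(1-|a|)$. Multiplying the two bounds proves the first claim. The others follow from Lemma \ref{lemrep} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lemCLT}
Let $y_n\in\ell^2$ satisfy $\|y_n\|=1$ and $\sup_k|y_{n,k}|\to0$. Then $\E\la y_n,\ep\ra^2\to1$. Moreover, $(Y,\la y_n,\ep\ra)\xrightarrow{d}(Y,Z)$ for every random vector $Y$ that is a function of $X$, where $Z$ is standard normal and independent of $Y$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemH}, $\sum_ky_{n,k}^2\E\mu_k^2\to0$. Hence $\sum_ky_{n,k}^2(1-\mu_k^2)\to1$ in $L^1$, which gives the first claim.

Fix $A\in\F_N$ with $\PP(A)>0$, and choose $k_n\uparrow\infty$ with $\sum_{k>k_n}y_{n,k}^2\to0$. Under $\PP(\cdot\mid A)$, the variables $y_{n,k}\ep_k$, $N<k\le k_n$, form a martingale difference array. Its entries tend to zero uniformly, and the sum of its conditional variances tends to $1$ in probability. By the martingale central limit theorem \cite[Corollary 3.1]{HH}, its row sums converge in law to $N(0,1)$. The omitted terms tend to zero in probability, so
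\[
\E\big(1_Ae^{\mathbf it\la y_n,\ep\ra}\big)\to\PP(A)e^{-t^2/2}.
\]
By approximation in $L^1$, we may replace $1_A$ by $e^{\mathbf is\cdot Y}$.
\end{proof}

Let $\K_N=\{\phi_{>N}:\phi\in\K\}$. Note that $P$ maps $\ell^2_N$ into $\ell^2_{N+1}$.

\begin{lemma}\label{lemK}
\begin{enumerate}
\item[$(1)$] The map $\phi\mapsto\phi_{>N}$ is a bijection from $\K$ to $\K_N$. The space $\K_N$ is the orthogonal complement in $\ell^2_N$ of $\{(I-aP)h:h\in\ell^2_N\text{ finitely supported}\}$.
\item[$(2)$] If $y\in\K_N$ and $n>N$, then $|y_n|\le Bn^{-1/2}\|y\|$.
\item[$(3)$] For $\phi\in\K$ and any sequence $x$,
\begin{equation}\label{wron}
\sum_{k\le N}\phi_k\big((I-aP)x\big)_k=\la\phi,F^N(x)\ra .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
A vector $y\in\ell^2_N$ lies in the stated complement exactly when $y_k=a\la y,P\ee_k\ra$ for all $k>N$. The right side involves only coordinates beyond $k$. Imposing the same equation for $k=N,N-1,\dots,1$ therefore extends $y$ uniquely to an element of $\K$. This proves (1), and (2) follows from \eqref{Pbound}. Identity \eqref{wron} is a rearrangement of $\la\phi,(I-aP)(x-x_{>N})\ra=0$.
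\end{proof}

We write $\Pi_N$ for the orthogonal projection onto $\K_N$. Events are now regarded as subsets of $\{-1,1\}^{\mathbb N}$. For $x\in\{-1,1\}^N$, let $\PP_x$ be the law of the step sequence given that it starts with $x$.

The coupling is constructed as follows. Fix $x,x'\in\{-1,1\}^N$. Let $V_n$, $n>N$, be independent and uniform on $(-1,1)$, with natural filtration $(\mathscr G_n)$. Start $X$ with $x$ and $Y$ with $x'$. For $n>N$, define $X_n,Y_n\in\{-1,1\}$ by
\begin{equation}\label{coupling}
X_n=1\iff V_n\le a(PX)_n,\qquad Y_n=1\iff V_n\le a(PX)_n+\theta_n .
\end{equation}
Here the control $\theta_n$ is $\mathscr G_{n-1}$-measurable and satisfies $|a(PX)_n+\theta_n|\le1$. Put
\[
\zeta_n=Y_n-X_n-\theta_n,\qquad u_n=a(PX)_n+\theta_n-a(PY)_n\qquad(n>N),
\]
and let $\theta_n=\zeta_n=u_n=0$ for $n\le N$.

\begin{lemma}\label{lemcoup}
The sequence $X$ has law $\PP_x$. The $\zeta_n$ are martingale differences with $\E\zeta_n^2\le2\E|\theta_n|$, and
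\begin{equation}\label{uid}
u=(I-aP)\theta-aP\zeta-f,\qquad\text{where }f=F^N(x')-F^N(x).
\end{equation}
For every measurable $A$,
\begin{equation}\label{entropy}
\PP(Y\in A)\ge\frac12\quad\Longrightarrow\quad\PP_{x'}(A)\ge\frac14\exp\Big(-\frac{2\,\E\|u\|^2}{1-a^2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
The law of $X$ is clear from its conditional means. Given $\mathscr G_{n-1}$, the difference $Y_n-X_n$ equals $2\sgn\theta_n$ with probability $|\theta_n|/2$, and is zero otherwise. This gives the claim about $\zeta$. For $n>N$ we have $a(P(Y-X))_n=f_n+a(P(\theta+\zeta))_n$, which is \eqref{uid}.

The relative entropy of the law on $\{-1,1\}$ with mean $s$, with respect to the one with mean $t$, is at most their $\chi^2$-divergence $(s-t)^2/(1-t^2)$. The conditional mean of $Y_n$ given $Y_1,\dots,Y_{n-1}$ is $a(PY)_n+\E(u_n\mid Y_1,\dots,Y_{n-1})$, and $|a(PY)_n|\le|a|$. By the chain rule and Jensen's inequality, the relative entropy of the law of $Y$ with respect to $\PP_{x'}$ is at most $\E\|u\|^2/(1-a^2)$. Applying the data processing inequality to $1_A$ gives
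\[
\PP(Y\in A)\log\frac1{\PP_{x'}(A)}\le\frac{\E\|u\|^2}{1-a^2}+\log2,
\]
and \eqref{entropy} follows.
\end{proof}

Call $x\in\{-1,1\}^N$ \emph{regular} if $|\E_xX_n|\le n^{-\delta/2}$ for all $n>N$. For such $n$, $\E(X_n\mid\F_N)=\sum_{k\le N}H_{n,k}\ep_k$. Lemma \ref{lemH} and \eqref{mom} therefore give
\begin{equation}\label{regular}
\PP\big((X_1,\dots,X_N)\text{ is not regular}\big)\le\sum_{n>N}2e^{-n^\delta/C}\longrightarrow0 .
\end{equation}

\begin{lemma}\label{lemcomp}
For every $K\ge1$ there are $N_0$ and $\eta>0$ with the following property. Let $N\ge N_0$, and let $x,x'\in\{-1,1\}^N$ be regular with $\|\Pi_N(F^N(x')-F^N(x))\|\le K$. If $A\in\T$ and $\PP_x(A)\ge1/2$, then $\PP_{x'}(A)\ge\eta$.
\end{lemma}

\begin{proof}
Let $f=F^N(x')-F^N(x)$. By Lemma \ref{lemK}(1), there is a finitely supported $h\in\ell^2_N$ such that
\[
(I-aP)h=f+y,\qquad y=e-\Pi_Nf,\qquad e\in\ell^2_N,\quad\|e\|\le1/N .
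\]
Then $\|y\|\le K+1$ and $h=Gf+y+Hy$.

The sequence $m=(\E_xX_n)_{>N}$ solves $m=F^N(x)+aPm$. Hence $(Gf)_n=\E_{x'}X_n-\E_xX_n$ for $n>N$, and $|(Gf)_n|\le2n^{-\delta/2}$ by regularity. Lemmas \ref{lemK}(2) and \ref{lemH} give $|(\Pi_Nf)_n|+|(Hy)_n|\le CKn^{-\delta}$. Thus, if $N_0$ is large enough in terms of $K$,
\[
|h_n|\le3n^{-\delta/2}+|e_n|\le1-|a|,\qquad n>N .
\]

Choose $N'\ge N$ with $h_n=0$ for $n>N'$, and put $D_n=\sum_{k\le n}(Y_k-X_k)$. Run the coupling \eqref{coupling} with
\[
\theta_n=h_n\quad(N<n\le N'),\qquad\theta_n=-\frac{\sgn D_{n-1}}n\quad(n>N'),
\]
where $\sgn0=0$. For all $n>N$ we have $|\theta_n|\le3n^{-\delta/2}+|e_n|\le1-|a|$, so this control is admissible.

The integer $D_n$ is even. At a time $n>N'$, a nonzero $D_{n-1}$ moves by $2$ towards zero with conditional probability $1/(2n)$, and otherwise stays fixed. Zero is absorbing. By the conditional Borel--Cantelli lemma, $D_n=0$ eventually, a.s. The two walks then coincide, so $\PP(Y\in A)=\PP_x(A)\ge1/2$.

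It remains to bound the cost. Since $\|\theta-h\|\le1$, we have $\|(I-aP)\theta-f\|\le K+2+2B$. By the orthogonality of the $\zeta_k$ and \eqref{Pbound},
\[
\E\|P\zeta\|^2=\sum_{k>N}\|P\ee_k\|^2\,\E\zeta_k^2\le2B^2\sum_{k>N}\frac{3k^{-\delta/2}+|e_k|}k\le C .
\]
By \eqref{uid}, $\E\|u\|^2\le CK^2$. Now apply \eqref{entropy}.
\end{proof}

\begin{lemma}\label{lemDatko}
If $a>0$ and $\sup_n\|w_n\|^2/n<\infty$, then $ar<1$.
\end{lemma}

\begin{proof}
All entries of $G$ are nonnegative. For $m\le n$ put
\[
\Lambda(n,m)=1+B\sum_{j>m}\frac{w_{n,j}}j .
\]
The equation $w_n=\one_n+aP^*w_n$ gives $w_{n,m}\le\Lambda(n,m)$.

Let $k\le m\le n$ and $x=G\ee_k$. Then $x_{>m}=GF^m(x)$ and $F^m_j(x)\le Bw_{m,k}/j$, so
\[
w_{n,k}=w_{m,k}+\la w_n,F^m(x)\ra\le w_{m,k}\Lambda(n,m).
\]
Using this inequality with $j$ in place of $k$, we obtain
\begin{equation}\label{submult}
\Lambda(n,k)=\Lambda(n,m)+B\sum_{k<j\le m}\frac{w_{n,j}}j\le\Lambda(n,m)\Lambda(m,k).
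\end{equation}
The hypothesis, the Cauchy--Schwarz inequality and the dual Hardy inequality give
\[
\Lambda(m,k)^2\le Cm/k,\qquad\sum_{m\le n}\Lambda(n,m)^2\le2n+8B^2\|w_n\|^2\le Cn .
\]
Hence \eqref{submult} implies $\Lambda(n,k)^2k/m\le C\Lambda(n,m)^2$. Summing over $k\le m\le n$ yields
\[
\Lambda(n,k)^2\log(n/k)\le Cn/k .
\]
So there is an integer $R>4$ with $\Lambda(Rk,k)\le\sqrt R/2$ for all $k$. Iterating \eqref{submult} gives $\Lambda(n,k)\le C(n/k)^{1/2-\eta}$, where $\eta=\log2/\log R$. Therefore
\[
0\le H_{n,k}=a(PG)_{n,k}\le\frac Bn\,w_{n,k}\le Cn^{-1/2-\eta}k^{-1/2+\eta},\qquad k<n .
\]
The Schur test with $f_k=k^{-1/2}$ shows that $H$ is bounded on $\ell^2$.

Take $t>0$ with $t\|H\|<1$. The matrix $I-(1+t)aP=(I-aP)(I-tH)$ has the bounded lower triangular inverse $(I-tH)^{-1}G$. Entrywise, this inverse is $\sum_j((1+t)aP)^j$, a sum of nonnegative matrices. The powers of $(1+t)aP$ are therefore bounded in norm, and $(1+t)ar\le1$.
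\end{proof}

For the last lemma, let $J:\ell^2\to L^2(1,\infty)$ be the isometry $(Jx)(t)=x_{\lfloor t\rfloor}$.

\begin{lemma}\label{lemcompact}
Under the assumptions of Theorem \ref{th3}, define $T$ on $L^2(1,\infty)$ by $(Tf)(t)=t^{-1}\int_1^tg(s/t)f(s)\,ds$. Then $JPJ^*-T$ is compact.
\end{lemma}

\begin{proof}
We have $g\le B$ a.e. The difference has kernel $Q(t,s)=\pi_{\lfloor t\rfloor,\lfloor s\rfloor}-g(s/t)/t$ on $1<s<t$, and $|Q(t,s)|\le3B/t$. The hypothesis and the continuity of dilations in $L^1$ give $\int_1^t|Q(t,s)|\,ds\to0$ as $t\to\infty$. Splitting at $s=\eta t$, with $\eta$ arbitrarily small, we obtain
\[
\int_1^t|Q(t,s)|s^{-1/2}\,ds=o(t^{-1/2}).
\]
Also $\int_s^\infty|Q(t,s)|t^{-1/2}\,dt\le6Bs^{-1/2}$. By the Schur test, the part of the kernel with $t>R$ has norm tending to zero as $R\to\infty$. The part with $t\le R$ is Hilbert--Schmidt.
\end{proof}

\section{Proof of main results}\label{sect4}

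\begin{proof}[Proof of Theorem \ref{th1}]
\emph{Part (1).} Take orthonormal $\phi^1,\dots,\phi^j\in\K$, and put
\[
v_n=(\phi^1_n,\dots,\phi^j_n)^{\mathsf T},\qquad\Gamma_N=\sum_{n>N}n^{-\alpha}v_nv_n^{\mathsf T}.
\]
By Lemma \ref{lemK}(1), $\Gamma_N$ is positive definite. By orthonormality, $\det\Gamma_N\le N^{-\alpha j}$. Since $v_k=a\sum_{n>k}\pi_{n,k}v_n$, every $\xi\in\mathbb R^j$ satisfies
\[
(\xi\cdot v_k)^2\le a^2\Big(\sum_n\pi_{n,k}^2n^\alpha\Big)\,\xi^{\mathsf T}\Gamma_k\xi .
\]
Take $\xi=\Gamma_k^{-1}v_k$, and use $\det\Gamma_{k-1}=(1+k^{-\alpha}v_k^{\mathsf T}\Gamma_k^{-1}v_k)\det\Gamma_k$. This gives
\[
\log\frac{\det\Gamma_0}{\det\Gamma_N}\le a^2\sum_n\sum_{k\le N}\pi_{n,k}^2(n/k)^\alpha .
\]
The terms with $n>N$ contribute at most $B^2\sum_{n>N}n^{\alpha-2}\sum_{k\le N}k^{-\alpha}=O(1)$ to the double sum. For $n_b\le n\le N$, Lemma \ref{lembath} bounds the inner sum by $b^{-1-\alpha}/((1-\alpha)n)$. Hence
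\[
\alpha j\log N\le\frac{a^2b^{-1-\alpha}}{1-\alpha}\log N+O(1).
\]
Let $N\to\infty$ and then $b\uparrow c$.

\medskip
\emph{Part (2).} For $\phi\in\K$, identity \eqref{wron} with $x=X$ reads
\begin{equation}\label{WN}
\la\phi,F^N(X)\ra=\la\phi,\ep\ra-\la\phi_{>N},\ep\ra .
\end{equation}
The left side thus converges a.s. to $\la\phi,\ep\ra$. The contribution to it of any fixed $X_k$ is at most $\|\phi_{>N}\|\,\|P\ee_k\|$ in absolute value, and this tends to zero. So $W$ has a $\T$-measurable version.

For the converse, let $A\in\T$. Let $X$ and $X'$ be conditionally independent copies of the step sequence given $W$. Each has the law of the ERW, and $W(X)=W(X')$ a.s. Put
\[
\kappa_N=\|\Pi_N(F^N(X')-F^N(X))\| ,
\]
and let $\psi^1,\dots,\psi^d$ be an orthonormal basis of $\K_N$. Apply \eqref{WN} to the extension of $\psi^i$ in $\K$. The term $\la\phi,\ep\ra$ is a linear function of $W$, so it is the same for both copies. Writing $\ep'=(I-aP)X'$, we get
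\[
\E\kappa_N^2=\sum_{i=1}^d\E\big(\la\psi^i,\ep\ra-\la\psi^i,\ep'\ra\big)^2\le4d .
\]

Fix $K\ge1$. By L\'evy's zero--one law, a.s. on the event $\{X\in A,\,X'\notin A\}$,
\[
\PP_{(X_1,\dots,X_N)}(A)\to1,\qquad\PP_{(X_1',\dots,X_N')}(A)\to0 .
\]
On this event, Lemma \ref{lemcomp} shows that, for all large $N$, either $\kappa_N>K$ or one of the two histories is not regular. Fatou's lemma and \eqref{regular} give
\[
\PP(X\in A,\,X'\notin A)\le4d/K^2 .
\]
Letting $K\to\infty$, we find that $\E[\PP(A\mid W)(1-\PP(A\mid W))]=0$. Thus $A$ agrees a.s. with an event in $\sigma(W)$. Finally, if $d\ge1$, then $W$ is non-constant by \eqref{mom}.

\medskip
\emph{Part (3).} Let $0\ne\phi\in\K$. By \eqref{mom} and $|\ep_k|\le2$, for every $N$,
\[
\log\E e^{t\la\phi,\ep\ra}\le2|t|\sum_{k\le N}|\phi_k|+\frac{t^2}2\|\phi_{>N}\|^2 .
\]
The left side is therefore $o(t^2)$ as $t\to\infty$. As $\la\phi,\ep\ra$ has positive variance, it is not Gaussian.

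Now let $O\subset\mathbb R^d$ be a Borel set of Lebesgue measure zero. Fix a large $N$ and any $x\in\{-1,1\}^N$. The map $Lv=(\la\phi^i,v\ra)_{i\le d}$ is a linear isomorphism from $\K_N$ onto $\mathbb R^d$. By Fubini's theorem, we can choose $v\in\K_N$ with
\begin{equation}\label{choosev}
\|v\|\le1,\qquad\PP_x(W+Lv\in O)=0 .
\end{equation}
We construct a coupling that translates $W$ by $Lv$ with probability at least $1/2$.

Put $\gamma^k=\Pi_k(aP\ee_k)\in\K_k$. Then
\[
\|\gamma^k\|\le Bk^{-1/2},\qquad\la\phi,\gamma^k\ra=\phi_k\quad(\phi\in\K).
\]
Run \eqref{coupling} with $x'=x$, defining recursively
\[
\nu^n=v-\sum_{N<k\le n}\zeta_k\gamma^k\in\ell^2_N,\qquad\tau=\inf\{n\ge N:\|\nu^n\|>2\},
\]
\[
u_n=\nu^{n-1}_n\,1_{\{n\le\tau\}},\qquad\theta_n=a(PY)_n+u_n-a(PX)_n\qquad(n>N).
\]
Here $\nu^{n-1}_n$ is the $n$-th coordinate of $\nu^{n-1}$. Since $(\nu^{n-1})_{>n-1}\in\K_{n-1}$, Lemma \ref{lemK}(2) gives $|u_n|\le2Bn^{-1/2}$. This is at most $1-|a|$ for large $N$, so the control is admissible. The vector $\gamma^k$ vanishes in its first $k$ coordinates. Hence, for $n\le\tau$, the numbers $u_1,\dots,u_n$ are the first $n$ coordinates of both $\nu^{n-1}$ and $\nu^n$. In particular, $\|u\|\le2$.

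By \eqref{uid} with $f=0$, we have $\theta=u+Hu+H\zeta$. The $\zeta_k$ are orthogonal and $\E\zeta_k^2\le4$, so Lemma \ref{lemH} gives $\E|\theta_n|\le Cn^{-\delta}$. Doob's inequality for the $\ell^2$-valued martingale $\nu^n-v$ now yields
\[
\PP(\tau<\infty)\le\sum_{k>N}\|\gamma^k\|^2\,\E\zeta_k^2\le C\sum_{k>N}k^{-1-\delta}\le\frac12
\]
for large $N$, uniformly in $x$ and $v$.

Identity \eqref{uid} also gives $(I-aP)(Y-X)=u+\zeta$. On $\{\tau=\infty\}$, for $\phi\in\K$,
\[
\sum_{k\le n}\phi_k(u_k+\zeta_k)=\sum_{k\le n}\phi_k\nu^n_k+\la\phi,v-\nu^n\ra=\la\phi,v\ra-\la\phi_{>n},\nu^n\ra\longrightarrow\la\phi,v\ra .
\]
So, a.s. on this event, the series defining $W(Y)$ converge and $W(Y)=W(X)+Lv$. By \eqref{choosev}, $W(Y)\notin O$ a.s. on this event. From \eqref{entropy} we conclude that
\[
\PP_x(W\notin O)\ge\tfrac14e^{-8/(1-a^2)}
\]
for all large $N$ and all $x\in\{-1,1\}^N$. L\'evy's zero--one law gives $\PP(W\in O)=0$.

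\medskip
\emph{Part (4).} By \eqref{rep} and \eqref{betasigma}, $S_n-\beta_n\cdot W=\la w_n^\perp,\ep\ra$ and $(I-aP^*)w_n^\perp=\one_n$. In particular, $\sqrt n\le(1+2B)\sigma_n$. The unit vectors $y_n=w_n^\perp/\sigma_n$ satisfy
\[
y_{n,k}=\sigma_n^{-1}1_{\{k\le n\}}+a\la y_n,P\ee_k\ra .
\]
Every weak limit point of $(y_n)$ therefore lies in $\K$. It also lies in $\K^\perp$, so it is zero, and $y_{n,k}\to0$ for each fixed $k$. The same equation gives $|y_{n,k}|\le\sigma_n^{-1}+Bk^{-1/2}$. Thus $\sup_k|y_{n,k}|\to0$, and Lemma \ref{lemCLT} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
\emph{Parts (1) and (2).} If $1-p_c<p<p_c$, then $|a|r<1$, and $G$ is a bounded inverse of $I-aP$. Hence $\K=\{0\}$ and $\|w_n\|\le\|G\|\sqrt n$. Theorem \ref{th1}(4) gives (1). Part (2) follows from Lemma \ref{lemDatko} and \eqref{mom}.

\medskip
\emph{Part (3).} The assumption is equivalent to $(a/c)\int_{1-c}^1v^{-1/2}\,dv>1$. Choose $b<c$, $\rho\in(1/2,1)$ and $t>0$ such that $(a/b)\int_{1-b}^1v^{\rho-1}\,dv=1+t$. Put $x_k=k^{\rho-1}$ and $K=n_b$. By Lemma \ref{lembath}, $a(Px)_k\ge(1+t)x_k$ for $k>K$.

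Let $s_n=\sum_{k\le K}w_{n,k}$. Since $w_n$ is nonnegative and finitely supported,
\[
n^\rho\le\la\one_n,x\ra=\la w_n,(I-aP)x\ra\le s_n-t\sum_{k>K}w_{n,k}k^{\rho-1}.
\]
Thus $s_n\ge n^\rho$, which gives the variance bound. For $k\ge K$, the same inequality gives
\[
w_{n,k}\le1_{\{k\le n\}}+B\sum_{j>k}\frac{w_{n,j}}j\le\Big(1+\frac Bt\Big)s_nk^{-\rho}.
\]
As $\rho>1/2$, the sequence $(w_n/s_n)$ is relatively compact in $\ell^2$. Any limit point $\phi$ has $\sum_{k\le K}\phi_k=1$, and belongs to $\K$ by \eqref{rep}. Hence $d\ge1$. Along the corresponding subsequence, $S_n/s_n\to\la\phi,\ep\ra$ in $L^2$. This limit is non-Gaussian by Theorem \ref{th1}(3).

\medskip
\emph{The bounds \eqref{pcbounds}.} The upper bound follows by comparing (1) and (3). For the lower bound, let $N\ge n_b$ and $x\in\ell^2_N$. Let $x^*$ be the non-increasing rearrangement of $t\mapsto|x_{\lceil t\rceil}|$ on $(0,\infty)$, and put $A(t)=t^{-1}\int_0^tx^*(s)\,ds$. For $n>N$, the weights $\pi_{n,k}$ sum to $1$ and are at most $1/(bn)$. Hence $|(Px)_n|\le A(bn)$. Since $A$ is non-increasing, Hardy's inequality gives
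\[
\|Px\|^2\le\frac1b\int_0^\infty A(t)^2\,dt\le\frac4b\|x\|^2 .
\]
The operator $P^N$ maps $\ell^2$ into the invariant subspace $\ell^2_N$, so $r\le2/\sqrt b$. Let $b\uparrow c$.

\medskip
\emph{The converse.} Put
\[
\varphi(t)=\inf_{s>0}\Big\{st+\sup_{n\ge2}\,(m_n+\sqrt n-sn)^+\Big\}.
\]
This function is nonnegative, concave and non-decreasing, with $\varphi(n)\ge m_n+\sqrt n$ and $\varphi(t)=o(t)$. Let $\mathfrak M_n$ consist of the last $\min\{\lceil\varphi(n)\rceil,n-1\}$ steps.

If $k\in\mathfrak M_n$, then $0<n-k\le\varphi(n)+1$. As $k\to\infty$, this forces $n/k\to1$ uniformly over such $n$, and $\varphi(k)\le\varphi(n)\le(n/k)\varphi(k)$. So the $k$-th column sum of $P$ is at most $1+o(1)$, and every column sum is finite. The Schur test with $f=1$ shows that $P$ is bounded, and that its norm on $\ell^2_N$ is at most $1+o(1)$ as $N\to\infty$. Thus $r\le1$, and $G$ is bounded whenever $|a|<1$. Lemma \ref{lemrep} gives $\Var(S_n)=O(n)$.
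\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
The map $f\mapsto\int_1^\infty t^{-z}f(t)\,dt$ identifies $L^2(1,\infty)$ with the Hardy space $H^2$ of the half-plane $\Re z>1/2$. This is the Paley--Wiener theorem after the substitution $t=e^u$. By Fubini's theorem, $T$ becomes multiplication by $M(z)$. In the closed half-plane, $|M(z)|\le M(1/2)$ and $M(z)\to0$ as $|z|\to\infty$.

Let $\lambda\in\mathbb C$, and suppose that $1-\lambda M$ has no zero on the boundary line. Then it is the product of a finite Blaschke product and a bounded analytic function with bounded reciprocal. Hence $I-\lambda T$ is injective, and its range is closed with codimension equal to the number $n(\lambda)$ of zeros in the half-plane.

By Lemma \ref{lemcompact}, $I-\lambda JPJ^*$ is Fredholm with the same index $-n(\lambda)$. It is unitarily equivalent to the direct sum of $I-\lambda P$ and an identity operator. Moreover, $I-\lambda P$ is injective, being triangular with unit diagonal. Its range is therefore closed with codimension $n(\lambda)$. Taking $\lambda=a$ gives $d=n(a)$. Taking any $\lambda$ with $|\lambda|M(1/2)<1$ gives $r\le M(1/2)$.

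If $\lambda=1/M(z)$ for a real $z>1/2$, then $I-\lambda T$ is injective and not surjective. So it is not Fredholm of index zero, and $I-\lambda P$ is not invertible. Thus $r\ge M(z)$, and letting $z\downarrow1/2$ gives $r=M(1/2)$.

It remains to prove \eqref{sigma}. Let $\omega\in L^2(0,\infty)$ have Mellin transform
\[
\int_0^\infty s^{z-1}\omega(s)\,ds=\frac1{z(1-aM(z))},\qquad\Re z=\frac12 ,
\]
in the $L^2$ sense. By Plancherel's theorem, $\|\omega\|^2$ is the right side of \eqref{sigma}. Taking Mellin transforms also shows that
\[
\omega(s)-a\int_s^\infty g(s/t)\omega(t)\,\frac{dt}t=1_{(0,1)}(s).
\]
Put $\omega_n(s)=n^{-1/2}\omega(s/n)$ for $s>1$. Then $(I-aT^*)\omega_n=n^{-1/2}1_{(1,n)}$, $\|\omega_n\|\to\|\omega\|$, and $\omega_n\to0$ weakly. By Lemma \ref{lemcompact}, the functions $y_n=\omega_n-n^{-1/2}Jw_n^\perp$ satisfy
\[
\|(I-aJP^*J^*)y_n\|\to0 .
\]
This operator has closed range and finite-dimensional kernel $J\K$. The projection of $y_n$ on $J\K$ equals that of $\omega_n$, so it tends to zero. Hence $\|y_n\|\to0$, and $\sigma_n/\sqrt n\to\|\omega\|$.
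\end{proof}

\begin{proof}[Proof of the assertions on $\T$ in Remark \ref{remrecent}]
In the model of Theorem \ref{thHX},
\[
z(1-aM(z))=z-\frac ac\big(1-(1-c)^z\big).
\]
By \cite[Lemmas 3.4 and 3.8]{HX}, this function has no zero in $\Re z\ge1/2$ if $p<p^*$. If $p>p^*$, its only zero there is $\rho$, which is simple by strict concavity on the real line. So $d=0$ and $d=1$, respectively.

For $p>p^*$, the $L^2$ convergence in Theorem \ref{thHX} and \eqref{mom} show that $w_n/n^\rho$ converges in $\ell^2$ to some $\phi$. By \eqref{rep}, $\phi\in\K$. By \cite[Lemma 3.7]{HX}, $k^\rho\phi_k$ has a nonzero limit, so $\phi\neq0$. Hence $\lim S_n/n^\rho$ is a nonzero multiple of $W_1$, and Theorem \ref{th1} applies.

For $p=p^*$, the same lemma gives $w_{N,k}\le C(N/k)^{1/2}$. Applying \eqref{wron} to $x=G\ee_k$, we obtain for $\phi\in\K$ and $N\ge k$ that
\[
|\phi_k|\le BN^{-1/2}w_{N,k}\|\phi_{>N}\|\longrightarrow0\qquad(N\to\infty).
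\]
Thus $d=0$.
\end{proof}

\end{document}
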